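\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Fn}{\mathbb{F}_{q^n}}
\newcommand{\F}{\mathbb{F}_{q}}
\newcommand{\bpsi}{\bar{\psi}}

\begin{document}

\title[On the inversion theorem of Tuxanidy and Wang]{On the inversion theorem of Tuxanidy and Wang for permutations of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tuxanidy and Wang on the compositional inverses of permutation polynomials $h(\psi(x))\varphi(x)+g(\psi(x))$, where $\varphi$ and $\psi$ are additive. Both bijectivity statements of the theorem follow from one observation about $\ker(\varphi)$, and both inversion formulas follow from one equation. Neither the AGW criterion nor a decomposition of the field is needed. The same argument inverts these permutations when the additional hypotheses of the theorem fail.
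\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q$ and a positive integer $n$. Every map from the finite field $\Fn$ to itself is induced by a polynomial, and we identify polynomials that induce the same map. A \emph{permutation polynomial} is one whose map is bijective, and its \emph{compositional inverse} is the polynomial of the inverse map. A polynomial is \emph{additive} if its map preserves sums. The \emph{$q$-polynomials} $\sum_i a_ix^{q^i}$ induce the $\F$-linear maps. For additive $\psi$ we write
$$
S_\psi:=\{u-\psi(u)\mid u\in\Fn\},
$$
which is an additive subgroup of $\Fn$.

A proof that a polynomial permutes a field often gives no formula for its inverse; see \cite{survey} for a survey of this problem. We are concerned with the following family, due to Akbary, Ghioca and Wang. They obtained it from the fibrewise test for bijectivity now called the AGW criterion.

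\begin{thm}[{\bf Theorem 5.1, \cite{agw}}]\label{criterion}
Let $\varphi,\psi,\bpsi,g,h\in\Fn[x]$, where $\varphi$ and $\psi$ are additive and $\bpsi$ is a $q$-polynomial. Suppose that
$$
\varphi\circ\psi=\bpsi\circ\varphi,\qquad |\psi(\Fn)|=|\bpsi(\Fn)|,\qquad h(\psi(\Fn))\subseteq\F\setminus\{0\},
$$
and put
$$
f(x):=h(\psi(x))\varphi(x)+g(\psi(x)),\qquad \bar f(x):=h(x)\varphi(x)+\bpsi(g(x)).
$$
Then $f$ permutes $\Fn$ exactly when $\ker(\varphi)\cap\ker(\psi)=\{0\}$ and $\bar f$ maps $\psi(\Fn)$ bijectively onto $\bpsi(\Fn)$.
\end{thm}

The notation and the three displayed hypotheses of Theorem \ref{criterion} remain in force throughout, but we never use its conclusion. Our purpose is to give a simpler proof of the main theorem of Tuxanidy and Wang \cite{tw}.

\begin{thm}[{\bf Theorem 1.2, \cite{tw}}]\label{main}
Suppose that $f$ permutes $\Fn$. Let $\bar f^{-1}:\bpsi(\Fn)\to\psi(\Fn)$ be the inverse of $\bar f|_{\psi(\Fn)}$, and for $x\in\Fn$ write $y:=\bar f^{-1}(\bpsi(x))$.

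(a) If $|S_\psi|=|S_{\bpsi}|$ and $\ker(\varphi)\cap\psi(S_\psi)=\{0\}$, then $\varphi$ maps $S_\psi$ bijectively onto $S_{\bpsi}$. With $\varphi^{-1}|_{S_{\bpsi}}$ denoting the inverse of this bijection,
$$
f^{-1}(x)=y+\varphi^{-1}|_{S_{\bpsi}}\left(\frac{x-\bpsi(x)-g(y)+\bpsi(g(y))}{h(y)}\right).
$$

(b) If $\varphi$ maps $\psi(\Fn)$ bijectively onto $\bpsi(\Fn)$, then $\varphi$ permutes $\Fn$ and
$$
f^{-1}(x)=\varphi^{-1}\left(\frac{x-g(y)}{h(y)}\right).
$$
\end{thm}

Part (b) does not assume the hypotheses of part (a). Each part asserts both a bijection and a formula. The closest earlier work known to us treats these as follows.

(1) The proof in \cite{tw} extends a decomposition method of Wu and Liu \cite{wl}. It transports $f$ to a map on the pairs $(\psi(u),u-\psi(u))$, inverts that map, and transports it back. Formula (b) is then deduced from formula (a) through an implicit equation for $\bar f^{-1}$. The bijections rest on Theorem \ref{criterion}, on a variant of the AGW criterion, and on two lemmas derived from that variant \cite[Lemmas 2.11--2.13]{tw}. The last of these requires proving that $|\psi(S_\psi)|=|\bpsi(S_{\bpsi})|$.

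(2) Niu, Li, Qu and Wang \cite[Theorem 2.2 and Example 2.5]{nlqw} recover formula (a) from a general framework of commutative diagrams. They use the same pairs, and quote the bijectivity of $\varphi$ on $S_\psi$.

(3) Yuan \cite[Sections 2 and 3]{yuan1} observed that a commutative square of AGW type can be reversed, which here gives $\psi\circ f^{-1}=\bar f^{-1}\circ\bpsi$. He deduced formulas of type (b) for $f_1(x)+g(\lambda(x))$ and $f_1(x)h(\lambda(x))$, assuming that $f_1$ is a permutation. His local method \cite{yuan2} is a general form of this elimination. Wu and Yuan \cite[Lemma 4]{wy} allow a non-bijective $f_1$ in the first family, assuming that polynomials $A,B$ are given for which $A\circ f_1+B\circ\lambda$ is a permutation.

We obtain the formulas by the elimination in (3), an idea that belongs to Yuan and to Wu and Yuan. Their results take the required invertibility as an input, so they leave the bijections of Theorem \ref{main} to be proved. Our simplification is to read these bijections directly from the injectivity of $f$, by comparing $f(z)$ with $f(0)$ (Lemma \ref{kernel}). This removes Theorem \ref{criterion}, the AGW criterion and all the lemmas mentioned in (1). A single identity then carries the elimination over to formula (a), so the map on pairs is not needed either.

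In the conclusion of \cite{tw} it is asked whether the condition on $S_\psi$ can be removed by working with $\ker(\psi)$. The same proof shows that it can.

\begin{thm}\label{general}
Suppose only that $f$ permutes $\Fn$, and define $y$ as in Theorem \ref{main}. Let $\sigma:\psi(\Fn)\to\Fn$ be any map with $\psi(\sigma(t))=t$ for all $t\in\psi(\Fn)$. Then $\varphi$ maps $\ker(\psi)$ bijectively onto $\ker(\bpsi)$, and
$$
f^{-1}(x)=\sigma(y)+\varphi^{-1}|_{\ker(\bpsi)}\left(\frac{x-g(y)}{h(y)}-\varphi(\sigma(y))\right).
$$
\end{thm}

We record this only as a by-product. The bijection between the kernels is noted in \cite{tw}, and for $h=1$ Reis and Wang \cite[Theorem 5.8]{rw} give a related description of the inverse, in which the additive part is also inverted only on a kernel.

Section 2 contains two identities and one lemma, and Section 3 deduces Theorem \ref{main} from them. No outside result is used in that proof. In Section 4 we prove Theorem \ref{general} and give an example.

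\section{Preliminaries}

Let $u\in\Fn$. Since $\bpsi$ is $\F$-linear, $h(\psi(u))\in\F$ and $\bpsi\circ\varphi=\varphi\circ\psi$, we have
\begin{align}
\bpsi(f(u))&=h(\psi(u))\varphi(\psi(u))+\bpsi(g(\psi(u)))=\bar f(\psi(u)),\label{square}\\
\varphi(u-\psi(u))&=\varphi(u)-\bpsi(\varphi(u)).\label{difference}
\end{align}
If $f$ permutes $\Fn$, then \eqref{square} shows that $\bar f$ maps $\psi(\Fn)$ onto $\bpsi(\Fn)$. These sets have the same size, so the inverse $\bar f^{-1}$ in Theorem \ref{main} exists.

The next lemma is a standard kernel chase, as in the injective half of the short five lemma.

\begin{lem}\label{kernel}
Suppose that $f$ permutes $\Fn$, and let $V$ be an additive subgroup of $\Fn$ with $\ker(\varphi)\cap\psi(V)=\{0\}$. Then $\varphi$ is injective on $V$.
\end{lem}

\begin{proof}
Let $z\in V$ and $\varphi(z)=0$. Then $\varphi(\psi(z))=\bpsi(\varphi(z))=0$, so $\psi(z)=0$ by hypothesis. Hence $f(z)=g(0)=f(0)$, and $z=0$.
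\end{proof}

\section{The two inversion formulas}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $x=f(u)$. By \eqref{square} we have $y=\psi(u)$. Thus $x=h(y)\varphi(u)+g(y)$ with $h(y)\in\F\setminus\{0\}$, that is,
\begin{equation}\label{solve}
\varphi(u)=\frac{x-g(y)}{h(y)}.
\end{equation}

(a) The map $\varphi$ sends $S_\psi$ into $S_{\bpsi}$ by \eqref{difference}, and is injective on $S_\psi$ by Lemma \ref{kernel}. As $|S_\psi|=|S_{\bpsi}|$, it is a bijection between them. Substituting \eqref{solve} into \eqref{difference} and using the $\F$-linearity of $\bpsi$ gives
$$
\varphi(u-y)=\frac{x-\bpsi(x)-g(y)+\bpsi(g(y))}{h(y)}.
$$
Since $u-y\in S_\psi$, applying $\varphi^{-1}|_{S_{\bpsi}}$ yields the formula.

(b) Here $\ker(\varphi)\cap\psi(\Fn)=\{0\}$, so $\varphi$ permutes $\Fn$ by Lemma \ref{kernel} with $V=\Fn$. Applying $\varphi^{-1}$ to \eqref{solve} yields the formula.
\end{proof}

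Scalars were moved only through $\bpsi$. The proof therefore covers all additive $\varphi$ and $\psi$, whether or not they are $\F$-linear.

\begin{rmk}
The same lines also prove Theorem \ref{criterion}. If $f$ is a permutation, we saw that $\bar f$ is a bijection, and every $z\in\ker(\varphi)\cap\ker(\psi)$ vanishes because $f(z)=f(0)$. Conversely, suppose that the two conditions hold. Then $f(u)$ determines $\psi(u)$ by \eqref{square}, hence $\varphi(u)$ by the definition of $f$, and hence $u$ because the kernels meet trivially.
\end{rmk}

\section{Compositional inverse in the general case}

In part (a) we subtracted $y$ from $u$ in order to land in $S_\psi$. Subtracting $\sigma(y)$ instead lands in $\ker(\psi)$.

\begin{proof}[{\bf Proof of Theorem \ref{general}}]
The relation $\bpsi\circ\varphi=\varphi\circ\psi$ shows that $\varphi$ sends $\ker(\psi)$ into $\ker(\bpsi)$. It does so injectively by Lemma \ref{kernel} with $V=\ker(\psi)$. The two kernels have the same size because the two images do, so this map is a bijection.

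Let $x=f(u)$. As before, $y=\psi(u)$ and \eqref{solve} holds. Therefore $u-\sigma(y)\in\ker(\psi)$ and
$$
\varphi(u-\sigma(y))=\frac{x-g(y)}{h(y)}-\varphi(\sigma(y)).
$$
Now apply $\varphi^{-1}|_{\ker(\bpsi)}$.
\end{proof}

\begin{eg}
Let $T(x)=\sum_{k=0}^{n-1}x^{q^k}$ be the trace, and let $\alpha\in\Fn$ satisfy $T(\alpha)\neq0$. Suppose that $h(\F)\subseteq\F\setminus\{0\}$ and that
$$
f(x)=h(T(\alpha x))(x^q-x)+g(T(\alpha x))
$$
permutes $\Fn$. Take $\varphi(x)=x^q-x$, $\psi(x)=T(\alpha x)$ and $\bpsi=T$. Then $\varphi\circ\psi=\bpsi\circ\varphi=0$, both $\psi$ and $\bpsi$ have image $\F$, and $\bar f=T\circ g$ on $\F$. We may choose $\sigma(t)=t/T(\alpha)$, for which $\varphi\circ\sigma=0$.

Put $c_k=\sum_{j=0}^k\alpha^{q^j}$. As in \cite[Lemma 5.1]{tw}, summation by parts gives
$$
\sum_{k=0}^{n-1}c_k(z^q-z)^{q^k}=T(\alpha)z-T(\alpha z)\qquad(z\in\Fn),
$$
which inverts $\varphi$ on $\ker(\psi)$. By Theorem \ref{general},
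$$
f^{-1}(x)=\frac{1}{T(\alpha)}\left(y+\frac{1}{h(y)}\sum_{k=0}^{n-1}c_k\,(x-g(y))^{q^k}\right),\qquad y=\bar f^{-1}(T(x)).
$$
The class of \cite[Theorem 1.10]{tw} is the case $h=c\in\F\setminus\{0\}$ and $g(t)=ct+G(t)^q-G(t)$ with $G\in\Fn[x]$, where $y=T(x)/(cn)$. The case $\alpha=1$, $h=1$, $g\in\F[x]$ is treated in \cite[Section 4]{yuan2}.

If $T(\alpha)\neq1$, then $1-\psi(1)$ is a nonzero element of $S_\psi\cap\ker(\varphi)$. In that case neither part of Theorem \ref{main} applies to this choice of $\varphi,\psi,\bpsi$.
\end{eg}

\section{Conclusion}

The theorem of Tuxanidy and Wang comes down to two facts. The value $f(u)$ determines $\psi(u)$ and then $\varphi(u)$, and $\varphi$ is injective on a subgroup $V$ whenever it is injective on $\psi(V)$. The choices $V=S_\psi$ and $V=\Fn$ give the two parts of their theorem, while $V=\ker(\psi)$ gives a formula for every permutation in the family. As in the earlier work, the formulas become explicit only once $\bar f^{-1}$ is known, and finding it remains a separate problem for each $g$ and $h$.

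\end{document}
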